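\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{\bfseries Uniqueness of the Canonical Completion and the Continuum Limit of Burg's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a continuous kernel specified on a band has exactly one canonical (Markov) completion. The answer rests on a formula for the least squared norm that a function can have in the Hilbert space of a canonical completion: it is the positive variation of the squared norms of its restrictions to a window sliding along the band. The canonical completion is unique if and only if this variation is a quadratic form. In general, the canonical completions correspond to the minimal Jordan decompositions of the window norm into quadratic forms. We also find the limit points of Burg's maximum entropy extensions of a positive-definite function as the sampling step tends to zero. When the extension problem is indeterminate, they converge if and only if one explicit sequence of numbers converges. For a generic indeterminate function, every canonical extension is a limit point.
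\end{abstract}

\section{Introduction}

Let $X$ be a set, $\Omega\subset X\times X$, and $K_\Omega$ a real function on $\Omega$. A \emph{completion} of $K_\Omega$ is a reproducing kernel on $X$ which agrees with $K_\Omega$ on $\Omega$. Regard $\Omega$ as a graph. A completion is \emph{canonical} if the centred Gaussian process having it as covariance is Markov for this graph. That is, whenever $S$ separates $x$ from $y$, the variables at $x$ and $y$ are conditionally independent given those on $S$.

For finite $X$ and nondegenerate data, the determinant-maximizing completion of Dym and Gohberg \cite{DG81} and Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} is canonical. For stationary data on $\mathbb Z$, so is the maximum entropy extension of Burg \cite{Burg}. Waghmare and Panaretos \cite{WP22,WP} carried the notion over to arbitrary sets. On a \emph{serrated} domain, which is a finite chain of overlapping squares $X_j\times X_j$, they proved that the canonical completion is unique and that its norm is given by
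\begin{equation}\label{serrated}
\|f\|_\star^2=\sum_j\|f|_{X_j}\|^2-\sum_j\|f|_{X_j\cap X_{j+1}}\|^2 .
\end{equation}
For the band, and more generally for \emph{regular} domains, they gave an existence theorem. They expected uniqueness to hold there too, but left it open \cite[Section 5.7]{WP}, and they obtained no counterpart of \eqref{serrated}. For a positive-definite function on an interval they gave two sufficient conditions for the canonical extension to be unique, and singled out as unsolved the case in which the associated Hilbert space contains the exponentials \cite[Section 6.3]{WP}.

Maximum entropy has a longer history in Krein's extension problem \cite{Krein}. Chover \cite{Chover} and Dym and Gohberg \cite{DG80} treated it under regularity assumptions on the data. Arov and Krein \cite{AK} introduced entropy functionals which apply in general, but whose extremals depend on the choice of a point in the half-plane. In applications one samples the function and uses Burg's method; see \cite{GWS} for a recent instance. We know of no earlier determination, for general data, of what this produces as the sampling step tends to zero.

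\subsection{Contributions}

A regular domain is swept out by the squares $I_t\times I_t$, where $I_t=[t,b(t)]$ and $0\le t\le t_0$. The data determine the squared norm $p_f(t)$ of the restriction of a function $f$ to $I_t$. Put
\begin{equation}\label{V}
V(f)=p_f(0)+\sup_{0\le s_0<\dots<s_m\le t_0}\ \sum_{j=1}^m\big(p_f(s_j)-p_f(s_{j-1})\big)^+ ,
\end{equation}
with $V(f)=\infty$ if $p_f$ is not finite everywhere. Our main result (Theorem \ref{thm:variation}) is that, for every continuous $K_\Omega$ and every $f$,
\[
\min\{\|f\|_K^2: K\text{ is a canonical completion of }K_\Omega\}=V(f).
\]
This is the continuous form of \eqref{serrated}, whose right side is the same expression computed along the sets $X_1,\ X_1\cap X_2,\ X_2,\dots$. It comes from a characterization of all canonical completions (Theorem \ref{thm:char}). It also solves the uniqueness problem: the canonical completion is unique exactly when $V$ is a quadratic form (Theorem \ref{thm:unique}).

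The criterion can be evaluated. The covariance of Brownian motion has a unique canonical completion if and only if $b'=0$ almost everywhere. A stationary kernel has a unique canonical completion if and only if it has only one completion of any kind.

We then turn to Burg's method. For an indeterminate positive-definite function, the canonical extensions are parametrized by a number $\theta\in[0,\infty]$. Burg's extensions converge if and only if their long-run variances $\theta_n$ converge, and their limit points correspond to those of $\theta_n$ (Theorem \ref{thm:burg}). For a generic indeterminate function, in the sense of Baire, all canonical extensions are limit points (Theorem \ref{thm:generic}). Thus determinant maximization does not, in general, select an extension in continuous time.

We treat continuous kernels on regular domains only. We do not give conditions on a spectral density under which $\theta_n$ converges.

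\subsection{Interpretations and Connections to other Problems}

One may think of $p_f(t)$ as the energy held in the window $I_t$. A canonical completion amounts to a linear rule for splitting each change of energy into a gain and a loss. On a serrated domain the window alternately shrinks and grows, so there is only one such rule. On a band it does both at once. Theorem \ref{thm:char} is in this sense a time-dependent relative of Phillips' theorem on maximal dissipative extensions \cite{Phillips}.

The main difficulty is that the Markov property need not survive a limit, a phenomenon familiar for processes with prescribed marginals \cite{BJ}. We overcome it with a selection theorem in the spirit of Krylov \cite{Krylov}. Its proof uses minimal sets, as in Ellis \cite{Ellis}, and continuity points of semicontinuous functions, as in the Baire category method \cite{DS}. We do not use the $\Gamma$-convergence argument of \cite{WP}, because the compactness it calls for is available only in the weak topology.

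The spectral measures in Section \ref{sec:pd}, and the Hardy space proof of their Markov property, are classical \cite{dB,DM}. What we add there is the passage to the limit and its generic failure.

\subsection{Organization of the Article}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:selection} proves the selection theorem. The characterization, the variation formula and the uniqueness criterion are in Section \ref{sec:main}. Section \ref{sec:pd} deals with positive-definite functions.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Reproducing Kernels}

Let $K$ be a real reproducing kernel on $X$, with Hilbert space $H(K)$ and generators $k_x=K(x,\cdot)$. For $A\subset X$, let $H_A$ be the closed span of $\{k_x:x\in A\}$ and $\Pi_A$ the projection onto it. We add a superscript $K$ when needed. Restriction to $A$ identifies $H_A$ with the Hilbert space of $K|_{A\times A}$. The norm of $f|_A$ in that space is given by
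\begin{equation}\label{norm}
\|f\|_{K,A}^2=\sup\Big\{2\sum_i c_if(x_i)-\sum_{i,j}c_ic_jK(x_i,x_j)\Big\},
\end{equation}
the supremum being over finitely many $x_i\in A$ and $c_i\in\R$. It is infinite when $f|_A$ lies outside the space. We write $\|f\|_K=\|f\|_{K,X}$. Conversely,
\begin{equation}\label{dual}
\sum_{i,j}c_ic_jK(x_i,x_j)=\sup_f\Big\{2\sum_i c_if(x_i)-\|f\|_K^2\Big\}.
\end{equation}

Let $N$ be a nonnegative quadratic form on a linear space $U$ of functions, for which point evaluations are bounded. By the Riesz representation theorem, replacing $\|f\|_K^2$ by $N(f)$ in \eqref{dual} and taking the supremum over $U$ defines a reproducing kernel $K_N$. By \eqref{norm}, $\|f\|_{K_N}^2\le N(f)$ for $f\in U$.

We write $K\le K'$ if $K'-K$ is a reproducing kernel. This holds if and only if $\|f\|_{K'}\le\|f\|_K$ for all $f$. If in addition the diagonals agree, then $K=K'$.

\subsection{Regular Domains}

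Let $X=[0,1]$ and $T=[0,t_0]$ with $0<t_0<1$. Let $b:T\to X$ be continuous and strictly increasing, with $b(t)>t$ and $b(t_0)=1$. Put
\[
I_t=[t,b(t)],\qquad X_{s,t}=[s,b(t)]\quad(s\le t),\qquad \Omega=\bigcup_{t\in T}I_t\times I_t .
\]
Throughout, $K_\Omega:\Omega\to\R$ is continuous and is a reproducing kernel on each $I_t$. We write $H_t,\Pi_t$ for $H_{I_t},\Pi_{I_t}$. As a space of functions on $I_t$, the space $H_t$ does not depend on the completion. The \emph{profile} of a function $f$ is $p_f(t)=\|f\|^2_{K_\Omega,I_t}$.

Every clique of $\Omega$ lies in some $I_t$, and $\Omega$ is a chordal graph. By \cite[Theorem 7]{GJSW} and compactness \cite[Section 3.2]{WP}, any function on $\Omega$ which is a reproducing kernel on each $I_t$ has a completion. The same is true of $\Omega\cap X_{s,t}^2=\bigcup_{s\le r\le t}I_r\times I_r$.

Let $\cC$ be the set of completions of $K_\Omega$. Since $\Omega$ contains a neighbourhood of the diagonal, the maps $x\mapsto k_x$ have a common modulus of continuity for $K\in\cC$. Hence $\cC$ is a compact metric space, on which pointwise and uniform convergence agree.

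\subsection{Gluing}

For $K,K'\in\cC$ and $r\in T$, let $K*_rK'$ be equal to $K$ on $[0,b(r)]^2$, to $K'$ on $[r,1]^2$, and to
\[
\langle k_x|_{I_r},\,k'_y|_{I_r}\rangle_{H_r}\qquad\text{for }x\le b(r),\ y\ge r,
\]
and symmetrically. This is the canonical completion for a domain made of two squares \cite[Section 5.2]{WP}, and it belongs to $\cC$. We use three properties.
\begin{enumerate}
\item[(G1)] In $H(K*_rK')$, the space $H_{[r,1]}\ominus H_r$ is orthogonal to $H_{[0,b(r)]}$.
\item[(G2)] If $s\le r\le t$ and $p_f(r)<\infty$, then
\[
\|f\|^2_{K*_rK',X_{s,t}}=\|f\|^2_{K,X_{s,r}}+\|f\|^2_{K',X_{r,t}}-p_f(r).
\]
\item[(G3)] $K*_rK'$ is continuous in $K$ and in $K'$ separately.
\end{enumerate}
Property (G1) restates the definition. Property (G2) is \eqref{serrated} for two squares. Its left side is finite whenever its right side is: by (G1), $f$ is then the sum of the minimum norm extensions of its restrictions to $X_{s,r}$ and $X_{r,t}$, minus that of its restriction to $I_r$. Property (G3) holds because $K\mapsto k_x|_{I_r}$ is weakly continuous with values in $H_r$.

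The Gaussian definition of a canonical completion says that $k_x-\Pi_Sk_x\perp k_y-\Pi_Sk_y$ whenever $S$ separates $x$ from $y$.

\begin{lemma}\label{lem:cuts}
A completion $K$ is canonical if and only if $K=K*_rK$ for every $r\in T$.
\end{lemma}

\begin{proof}
Necessity is clear, since $I_r$ separates $x<r$ from $y>b(r)$.

Conversely, let $S$ separate $x$ from $y>x$. Let $r$ be the supremum of the points $z<y$ which can be reached from $x$ without meeting $S$. No such $z$ is adjacent to $y$, so $x\le r\le t_0$ and $b(r)\le y$. Each point of $(r,b(r))$ is adjacent to such a $z$, and therefore lies in $S$. By continuity, $H_r\subset H_S$.

Put $E_-=H_{[0,b(r)]}\ominus H_r$ and $E_+=H_{[r,1]}\ominus H_r$. These are orthogonal by (G1). Every generator lies in $H_r\oplus E_-$ or in $H_r\oplus E_+$, so $H_S=H_r\oplus M_-\oplus M_+$ with $M_\pm\subset E_\pm$. It follows that $k_x-\Pi_Sk_x\in E_-$ and $k_y-\Pi_Sk_y\in E_+$.
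\end{proof}

\section{A Selection Theorem}\label{sec:selection}

\begin{definition}[Stable Set]
A set $\cL\subset\cC$ is \emph{stable} if it is nonempty and closed, and contains $K*_rK'$ whenever $K,K'\in\cL$ and $r\in T$.
\end{definition}

\begin{theorem}[Selection]\label{thm:selection}
Every stable set contains a canonical completion.
\end{theorem}

It does not suffice to glue at more and more points and take a limit. Gluing involves the inner product of two vectors which converge only weakly, so the identity $K=K*_rK$ may be lost. We need a way of measuring its failure at all $r$ simultaneously.

A \emph{test} is a pair $(s,v)$ with $s\in T$ and $v\in H_s$. For $K\in\cC$ and $r\ge s$, put
\[
e_K(r)=\|\Pi^K_{[r,1]}v\|^2,\qquad n_K(r)=\|\Pi^K_rv\|^2,\qquad \delta_K(s,v)=\sup_{s\le r\le t_0}\big(e_K(r)-n_K(r)\big)\ge0 .
\]

\begin{lemma}\label{lem:test}
Fix a test $(s,v)$.
\begin{enumerate}
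\item $e_K(r)$ is nonincreasing and right-continuous in $r$, and lower semicontinuous in $K$.
\item $n_K(r)$ is lower semicontinuous in $(K,r)$.
\item Let $M=L*_\rho L'$. If $\rho\le s$, then $\delta_M(s,v)=\delta_{L'}(s,v)$. If $\rho\ge s$, then
\[
\delta_M(s,v)\le\max\{\delta_L(s,v),\ \delta_{L'}(\rho,\Pi^L_\rho v)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_K(y)=\langle v,k_y\rangle$, computed in $H(K)$. This is a continuous function of $y$. For fixed $y$ it is continuous in $K$, as one sees by approximating $v$ by finite combinations of generators. We have $e_K(r)=\|g_K\|^2_{K,[r,1]}$ and $n_K(r)=p_{g_K}(r)$.

Semicontinuity in $K$ now follows from \eqref{norm}. For $n_K(r)$, we may restrict the points in \eqref{norm} to the open interval $(r,b(r))$. They then remain in the window when $r$ varies slightly, which proves (2). Right-continuity in (1) holds because $\bigcup_{r'>r}H_{[r',1]}$ is dense in $H_{[r,1]}$.

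The first case of (3) is clear. Let $\rho\ge s$. For $s\le r\le\rho$, property (G1) gives $\Pi^M_{[r,1]}v=\Pi^M_{[r,b(\rho)]}v$. Hence $e_M(r)\le e_L(r)$, while $n_M(r)=n_L(r)$. For $r\ge\rho$, the same property allows us to replace $v$ by $\Pi^L_\rho v$ in both $e_M(r)$ and $n_M(r)$, which are then computed in $H(L')$.
\end{proof}

For a stable set $\cL$, a finite set $\tau$ of tests and $\epsilon>0$, let $\cG(\tau,\epsilon)$ be the set of $K\in\cL$ with $\delta_K(s,v)\le\epsilon$ for all $(s,v)\in\tau$.

\begin{lemma}\label{lem:stop}
The set $\cG(\tau,\epsilon)$ is nonempty.
\end{lemma}

\begin{proof}
Fix $K\in\cL$ and write $\tau=\{(s_i,v_i)\}$. We define times $r_0<r_1<\cdots$ and vectors $u_{ij}\in H_{r_j}$ for those $i$ with $s_i\le r_j$. Let $r_0=\min_i s_i$. Put $u_{ij}=v_i$ if $s_i=r_j$, and $u_{ij}=\Pi^K_{r_j}u_{i,j-1}$ if $s_i<r_j$. Let $r_{j+1}$ be the least $r\in(r_j,t_0]$ which either equals some $s_i$ or satisfies
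\begin{equation}\label{stop}
\sum_i\big(\|u_{ij}\|^2-\|\Pi^K_ru_{ij}\|^2\big)\ge\epsilon .
\end{equation}
If such $r$ exist, there is a least one by Lemma \ref{lem:test}(2). If none exists, we stop. Condition \eqref{stop} can occur at most $\sum_i\|v_i\|^2/\epsilon$ times, so the procedure is finite.

Let $M=(\cdots((K*_{r_0}K)*_{r_1}K)\cdots)*_{r_m}K\in\cL$, where $r_m$ is the last time. This is the canonical completion of the restriction of $K$ to the serrated domain cut at the $r_j$. It agrees with $K$ on each block, and $M=M*_{r_j}M$ for each $j$. Thus $\Pi^M_{[r_j,1]}v_i=u_{ij}$ whenever $s_i\le r_j$.

Given $r\ge s_i$, let $r_j$ be the last time not exceeding $r$. For the test $(s_i,v_i)$ we have $e_M(r)\le\|u_{ij}\|^2$ and $n_M(r)=\|\Pi^K_ru_{ij}\|^2$. The difference is less than $\epsilon$, because \eqref{stop} fails at $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
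By compactness and Zorn's lemma, we may assume that the stable set $\cL$ is minimal. Put
\[
\cL_0=\bigcap_{\tau,\epsilon}\overline{\cG(\tau,\epsilon)} .
\]
This set is closed, and it is nonempty by Lemma \ref{lem:stop} and compactness.

We claim that $\cL_0$ is stable. Let $K,K'\in\cL_0$ and $\rho\in T$, and fix $\tau$ and $\epsilon$. Given $L\in\cG(\tau,\epsilon)$, form $\tau'$ by adding to $\tau$ the tests $(\rho,\Pi_\rho^Lv)$ for $(s,v)\in\tau$ with $s\le\rho$. By Lemma \ref{lem:test}(3), $L*_\rho L'\in\cG(\tau,\epsilon)$ for every $L'\in\cG(\tau',\epsilon)$. Let first $L'\to K'$ and then $L\to K$. By (G3), $K*_\rho K'\in\overline{\cG(\tau,\epsilon)}$, which proves the claim. By minimality $\cL_0=\cL$, so every $\cG(\tau,\epsilon)$ is dense in $\cL$.

For rational $x<q$ in $T$, use the test $(x,k_x)$ to define
\[
m_{x,q}(K)=\min_{x\le r\le q}n_K(r).
\]
By Lemma \ref{lem:test}(2), this is a bounded lower semicontinuous function on the compact metric space $\cL$. Its points of continuity are therefore residual. Choose $K\in\cL$ at which all these countably many functions are continuous.

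Fix a rational $x\in T$, and take $K_j\to K$ in $\cL$ with $\delta_{K_j}(x,k_x)\to0$. Since $e_{K_j}$ is nonincreasing,
\[
m_{x,q}(K_j)\ge e_{K_j}(q)-\delta_{K_j}(x,k_x).
\]
In the limit we get $m_{x,q}(K)\ge e_K(q)$, by continuity on the left and lower semicontinuity on the right. Hence $n_K(r)\ge e_K(q)$ whenever $x\le r\le q$. Letting $q\downarrow r$ gives $n_K(r)\ge e_K(r)$ for $x\le r<t_0$. This is trivial for $r=t_0$.

Since $H_r\subset H_{[r,1]}$, it follows that $\Pi_{[r,1]}k_x=\Pi_rk_x$. By continuity the same holds for all real $x<r$. Thus $K=K*_rK$ for every $r$, and Lemma \ref{lem:cuts} applies.
\end{proof}

\section{Canonical Completions on Regular Domains}\label{sec:main}

\subsection{Characterization}

A function of bounded variation is the difference of two nondecreasing functions. We ask for such a decomposition of the profile $p_f$ in which both terms are quadratic in $f$.

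\begin{definition}[Admissible Space]
A Hilbert space $U$ of functions on $X$ with finite profiles is \emph{admissible} if there are quadratic forms $Q_t$ on $U$, for $t\in T$, such that for every $f\in U$:
\begin{enumerate}
\item $Q_0(f)\ge p_f(0)$ and $Q_{t_0}(f)=\|f\|_U^2$;
\item $Q_t(f)$ and $Q_t(f)-p_f(t)$ are nondecreasing in $t$.
\end{enumerate}
\end{definition}

We order these spaces by contractive inclusion, so a larger space has a smaller norm.

\begin{theorem}[Characterization of Canonical Completions]\label{thm:char}
\leavevmode
\begin{enumerate}
\item If $K$ is a canonical completion, then $H(K)$ is admissible.
\item Every admissible space is contractively contained in $H(K)$ for some canonical completion $K$.
\item The map $K\mapsto H(K)$ is a bijection between the canonical completions and the maximal admissible spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $Q_t(f)=\|f\|^2_{K,X_{0,t}}$, which is nondecreasing in $t$. For $s\le t$, property (G2) gives
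\[
Q_t(f)-p_f(t)=Q_s(f)-p_f(s)+\big(\|f\|^2_{K,X_{s,t}}-p_f(t)\big),
\]
and the last bracket is nonnegative.

(2) Let $U$ be admissible. For $s\le t$ define the quadratic form
\[
N_{s,t}(f)=p_f(s)+Q_t(f)-Q_s(f).
\]
By the two monotonicity conditions,
\begin{equation}\label{N}
N_{s,t}(f)\ge p_f(r)\quad\text{and}\quad N_{s,t}(f)=N_{s,r}(f)+N_{r,t}(f)-p_f(r)\qquad(s\le r\le t).
\end{equation}
Let $\cL$ be the set of $K\in\cC$ such that
\begin{equation}\label{constraint}
\|f\|^2_{K,X_{s,t}}\le N_{s,t}(f)\qquad\text{for all }f\in U\text{ and all }s\le t .
\end{equation}
Each of these conditions is closed by \eqref{norm}. The set $\cL$ is closed under gluing by (G2) and \eqref{N}. We show that it is nonempty.

Fix $s<t$, and let $K_N$ be the kernel on $X_{s,t}$ associated with $N=N_{s,t}$. By \eqref{dual} and \eqref{N}, we have $K_N\le K_\Omega$ on $I_r$ for each $r\in[s,t]$. Hence $K_\Omega-K_N$ has a completion on $X_{s,t}$. Adding $K_N$ back gives a completion $K^{s,t}\ge K_N$ of the data on $X_{s,t}$. It satisfies
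\[
\|f\|^2_{K^{s,t}}\le\|f\|^2_{K_N}\le N_{s,t}(f)\qquad(f\in U).
\]
Given a partition $0=s_0<\dots<s_m=t_0$, glue the kernels $K^{s_{j-1},s_j}$ successively. By (G2) and \eqref{N}, the result is an element of $\cC$ which satisfies \eqref{constraint} for all $s,t$ in the partition. The conditions therefore have the finite intersection property, and $\cL$ is nonempty.

So $\cL$ is stable, and by Theorem \ref{thm:selection} it contains a canonical completion $K$. Taking $s=0$ and $t=t_0$ in \eqref{constraint} gives $\|f\|_K\le\|f\|_U$.

(3) By (1) and (2), a maximal admissible space is of the form $H(K)$ with $K$ canonical. Conversely, suppose $K$ is canonical and $H(K)$ is contractively contained in an admissible space $U$. By (2), $U$ is contractively contained in some $H(K')$ with $K'\in\cC$. Then $K\le K'$ and the diagonals agree. Hence $K=K'$ and $U=H(K)$.
\end{proof}

\subsection{The Variation Formula}

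\begin{theorem}[Variation Formula]\label{thm:variation}
For every function $f$ on $X$,
\[
\min\{\|f\|_K^2:K\text{ is a canonical completion}\}=V(f),
\]
where $V$ is given by \eqref{V}.
\end{theorem}

\begin{proof}
Let $K$ be canonical and $f\in H(K)$. With $Q_t$ as in Theorem \ref{thm:char}(1), we have $(p_f(t)-p_f(s))^+\le Q_t(f)-Q_s(f)$ for $s\le t$. Summing gives $V(f)\le\|f\|_K^2$.

Conversely, suppose $0<V(f)<\infty$. Let $V_t(f)$ be the expression \eqref{V} with $t_0$ replaced by $t$. The forms $Q_t(cf)=c^2V_t(f)$ make the line $\R f$ an admissible space. Theorem \ref{thm:char}(2) provides a canonical $K$ with $\|f\|_K^2\le V(f)$. If $V(f)$ is $0$ or $\infty$, any canonical completion attains the minimum, and one exists by Theorem \ref{thm:selection} applied to $\cC$.
\end{proof}

The next corollary extends to regular domains the variational descriptions of \cite[Section 5.5]{WP}.

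\begin{corollary}[Entries and Generators]
Let $x,y\in X$, and let $K$ range over the canonical completions.
\begin{enumerate}
\item For either choice of sign,
\[
\sup_K\,\pm K(x,y)=\sup_f\big[f(x)\pm f(y)-\tfrac12V(f)\big]-\tfrac12\big[K_\Omega(x,x)+K_\Omega(y,y)\big].
\]
\item A function $f$ equals $K(x,\cdot)$ for some $K$ if and only if $V(f)=f(x)=K_\Omega(x,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take the supremum over $K$ in \eqref{dual}. For (2), suppose the condition holds and choose $K$ with $\|f\|_K^2=V(f)$. Then $\|f-k_x\|_K^2=0$. Conversely, $V(k_x)\le K(x,x)$ by the theorem, and $V(k_x)\ge p_{k_x}(t)=K(x,x)$ when $x\in I_t$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}[Uniqueness of Canonical Completion]\label{thm:unique}
The following statements are equivalent.
\begin{enumerate}
\item $K_\Omega$ has exactly one canonical completion $K_\star$.
\item The set $\{f:V(f)<\infty\}$ is a linear space, and $V$ is a quadratic form on it.
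\item For each $s\in T$, a function on $[s,1]$ whose profile is finite and nonincreasing on $[s,t_0]$ is determined, among such functions, by its restriction to $I_s$.
\end{enumerate}
In that case $\|f\|^2_{K_\star}=V(f)$ for every $f$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ and the last assertion follow from Theorem \ref{thm:variation}.

$(2)\Rightarrow(1)$. For $x\in I_t$ we have $f(x)^2\le K_\Omega(x,x)\,p_f(t)\le K_\Omega(x,x)V(f)$. So the kernel $K_V$ is defined, and $K_V(x,x)\le K_\Omega(x,x)$. If $K$ is canonical, then $V\le\|\cdot\|_K^2$, so $K\le K_V$ by \eqref{dual}. The diagonals must then agree, and $K=K_V$.

$(3)\Rightarrow(1)$. Let $K$ be canonical and $s<t_0$. For $s\le r\le t$ we have $\Pi_tk_s=\Pi_t\Pi_rk_s$. So the profile of $K(s,\cdot)$ is nonincreasing on $[s,t_0]$, and its restriction to $I_s$ is prescribed. By (3), $K(s,y)$ is determined for all $y\ge s$. The remaining entries are prescribed or follow by symmetry.

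$(1)\Rightarrow(3)$. Let $f$ be as in (3). Let $g\in H(K_\star)$ be the minimum norm extension of $f|_{I_s}$, so that $V(g)=\|g\|^2_{K_\star}=p_f(s)$. Define $\tilde f$ to be $g$ on $[0,b(s)]$ and $f$ on $[s,1]$. The profile of $\tilde f$ equals that of $g$ up to time $s$ and does not increase afterwards. Hence
\[
\|\tilde f\|^2_{K_\star}=V(\tilde f)\le V(g)=\|g\|_{K_\star}^2 .
\]
Since $\tilde f$ also extends $f|_{I_s}$, it equals $g$.
\end{proof}

\subsection{Brownian Motion}

The following example shows that uniqueness can depend on the fine regularity of the boundary of $\Omega$.

\begin{theorem}
Let $K_\Omega(x,y)=\min(x,y)$. The canonical completion is unique if and only if $b'(t)=0$ for almost every $t$.
\end{theorem}

\begin{proof}
A function has finite profile exactly when $f(0)=0$ and $f$ is absolutely continuous with $f'\in L^2[0,1]$. In that case, for $t>0$,
\[
p_f(t)=\frac{f(t)^2}{t}+\int_t^{b(t)}f'^2=\int_0^{b(t)}f'^2-\int_0^t\Big(f'(r)-\frac{f(r)}r\Big)^2dr ,
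\]
and the last expression is also valid for $t=0$. Thus $dp_f$ is the difference of the measures $f'(b(t))^2\,db(t)$ and $(f'(t)-f(t)/t)^2\,dt$. Its positive part is the first measure minus the minimum of the two. Therefore
\[
V(f)=\int_0^1f'^2-\int_0^{t_0}\min\Big\{b'(t)f'(b(t))^2,\ \Big(f'(t)-\frac{f(t)}t\Big)^2\Big\}\,dt .
\]
If $b'=0$ almost everywhere, $V$ is a quadratic form. Otherwise $V(f)<\int_0^1f'^2$ for $f(x)=x^2$. The covariance of Brownian motion is a canonical completion whose squared norm is $\int_0^1f'^2$. By Theorem \ref{thm:variation}, there is another one.
\end{proof}

\section{Canonical Extensions of Positive-Definite Functions}\label{sec:pd}

Let $F$ be a real continuous positive-definite function on $[-a,a]$. Let $H$ be the Hilbert space of the kernel $F(x-y)$ on $[0,a]$. We call $F$ \emph{indeterminate} if $e^{\lambda x}\in H$ for some $\lambda>0$.

We use the following results of Krein \cite{Krein,GG}. The function $F$ always has a positive-definite extension to $\R$, and it has more than one exactly when it is indeterminate. In that case $e^{izx}$ lies in the complexification $H_{\mathbb C}$ for every $z\in\mathbb C$, and its norm is locally bounded in $z$.

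An extension $\tilde F$ is \emph{canonical} if $\tilde F(x-y)$ is a canonical completion for the band $|x-y|\le a$ on every interval.

\subsection{Stationary Kernels}

\begin{theorem}[Dichotomy]
Let $0<a<1$, $b(t)=t+a$ and $K_\Omega(x,y)=F(x-y)$. If $F$ is indeterminate, then $K_\Omega$ has more than one canonical completion. Otherwise it has only one completion, stationary or not.
\end{theorem}

\begin{proof}
Suppose $e^{\lambda x}\in H$ with $\lambda>0$. By reflection, $e^{-\lambda x}\in H$. Put $f(x)=e^{\lambda(x-1/2)}$, $g(x)=e^{-\lambda(x-1/2)}$ and $u=\lambda(2t-t_0)$. There are constants $c>0$ and $c'$ such that
\[
p_f=ce^{u},\qquad p_g=ce^{-u},\qquad p_{f\pm g}=2c\cosh u\pm c'.
\]
Hence $V(f)=V(g)=ce^{\lambda t_0}$ and $V(f\pm g)=4c\cosh\lambda t_0-2c\pm c'$. This gives
\[
V(f+g)+V(f-g)-2V(f)-2V(g)=4c\,(e^{-\lambda t_0}-1)\neq0 ,
\]
so $V$ is not a quadratic form.

Now suppose $F$ is not indeterminate. Let $K,K'\in\cC$ and $s<t_0$. The function $f=K(s,\cdot)-K'(s,\cdot)$ has bounded profile and vanishes on $I_s$. Using an extension of $F$, continue $f$ to the right of $1$ by the minimum norm extension of $f|_{I_{t_0}}$. The translates $f(\cdot+t)|_{I_s}$, $t\ge0$, are then bounded in $H_s$. By \eqref{norm}, for each $\lambda>0$ the function
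\[
y\mapsto\int_0^\infty e^{-\lambda t}f(y+t)\,dt=e^{\lambda y}\int_{s+a}^\infty e^{-\lambda z}f(z)\,dz\qquad(y\in I_s)
\]
belongs to $H_s$. The last integral must therefore vanish for all $\lambda>0$. Thus $f=0$ on $[s,1]$, and $K=K'$.
\end{proof}

\subsection{The Continuum Limit of Burg's Method}

From now on $a=1$ and $F$ is indeterminate. Let $h=1/n$. The Toeplitz matrix of the samples $F(0),F(h),\dots,F(1)$ is nonsingular, because the restrictions of exponentials to the grid span all vectors. Let $\phi_0,\dots,\phi_n$ be the associated orthonormal polynomials, and put $\phi_n^*(\zeta)=\zeta^n\phi_n(1/\zeta)$. Burg's extension $F_n$ is the Fourier transform of the measure
\[
d\nu_n(\xi)=\frac{h\,d\xi}{2\pi|\phi_n(e^{ih\xi})|^2},\qquad |\xi|\le\pi n .
\]
It reproduces the samples. Let $\alpha_1,\dots,\alpha_n\in(-1,1)$ be the partial autocorrelations of the samples. By the Szeg\H o recursion, the long-run variance of $F_n$ is
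\begin{equation}\label{theta}
\theta_n=h\sum_{j\in\mathbb Z}F_n(jh)=\frac{h}{\phi_n(1)^2}=hF(0)\prod_{j=1}^n\frac{1+\alpha_j}{1-\alpha_j}.
\end{equation}
For example, $F(t)=e^{-|t|}$ gives $\theta_n\to2$. By changing only the last sample, we can give $\alpha_n$ any value in $(-1,1)$, and hence $\theta_n$ any value in $(0,\infty)$. See \cite[Chapters 1 and 2]{Simon} for these facts.

Let $\varepsilon_z(x)=e^{iz(x-1/2)}$ and $\kappa(z,w)=[\varepsilon_z,\varepsilon_{-w}]$, where $[\cdot,\cdot]$ is the complex bilinear extension of the inner product of $H$. Then $\kappa(z,\bar z)=\|\varepsilon_z\|^2>0$. The proof below shows that there are unique real entire functions $A$ and $B$, with $A$ even, $B$ odd and $A(0)=1$, such that
\begin{equation}\label{AB}
B(z)A(w)-A(z)B(w)=\tfrac12(z-w)\,\kappa(z,w).
\end{equation}
Define measures on $\R$ by
\[
d\mu_\theta=\frac{\theta\,d\xi}{2\pi(A^2+\theta^2B^2)}\quad(0<\theta<\infty),\qquad
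\mu_0=\sum_{A(\xi)=0}\frac{\delta_\xi}{\kappa(\xi,\xi)},\qquad
\mu_\infty=\sum_{B(\xi)=0}\frac{\delta_\xi}{\kappa(\xi,\xi)} .
\]
Their behaviour at $\xi=0$ shows that they are distinct. Let $F^\theta$ be the Fourier transform of $\mu_\theta$.

\begin{theorem}[Continuum Limit]\label{thm:burg}
Let $F$ be indeterminate.
\begin{enumerate}
\item The canonical extensions of $F$ are exactly the functions $F^\theta$, $\theta\in[0,\infty]$.
\item Along any subsequence on which $\theta_n\to\theta\in[0,\infty]$, we have $F_n\to F^\theta$ locally uniformly.
\end{enumerate}
In particular, Burg's extensions converge if and only if the numbers \eqref{theta} converge in $[0,\infty]$.
\end{theorem}

\begin{proof}
\emph{Step 1: the polynomials.} Put $E_n(z)=h^{-1/2}e^{-iz/2}\phi_n^*(e^{ihz})$. Then
\[
E_n(-z)=h^{-1/2}e^{-iz/2}\phi_n(e^{ihz}),\qquad E_n(0)=\theta_n^{-1/2}.
\]
Splitting into even and odd parts, write
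\begin{equation}\label{En}
E_n=\theta_n^{-1/2}A_n-i\,\theta_n^{1/2}B_n ,
\end{equation}
where $A_n$ and $B_n$ are real entire functions and $A_n(0)=1$.

Let $P_n$ be the projection of $H$ onto the span of the generators at $0,h,\dots,1-h$. Then
\[
\kappa_n(z,w):=[P_n\varepsilon_z,P_n\varepsilon_{-w}]=e^{-i(z-w)/2}\sum_{j<n}\phi_j(e^{ihz})\phi_j(e^{-ihw}).
\]
The Christoffel--Darboux formula
\[
(1-\zeta\omega)\sum_{j<n}\phi_j(\zeta)\phi_j(\omega)=\phi_n^*(\zeta)\phi_n^*(\omega)-\phi_n(\zeta)\phi_n(\omega)
\]
becomes
\[
D_n(z,w):=B_n(z)A_n(w)-A_n(z)B_n(w)=\frac{e^{ih(z-w)}-1}{2ih}\,\kappa_n(z,w).
\]
We recover $A_n$ and $B_n$ from
\[
B_n(z)=D_n(z,0),\qquad 2A_n(z)B_n(w)=D_n(z,-w)-D_n(z,w).
\]
In particular, they do not depend on the last sample.

Since $P_n\to I$ strongly, Montel's theorem gives $\kappa_n\to\kappa$ locally uniformly. The limit $B(z)=z\kappa(z,0)/2$ of $B_n$ is not identically zero. Hence $A_n$ also has a locally uniform limit $A$, and \eqref{AB} holds. The same two formulas show that $A$ and $B$ are unique.

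\emph{Step 2: the measures.} Take any numbers $\vartheta_n\in(0,\infty)$ with $\vartheta_n\to\theta\in[0,\infty]$. Let $\nu'_n$ be Burg's measure for the samples in which the last one has been changed to make the long-run variance equal to $\vartheta_n$. On $[-\pi n,\pi n]$,
\[
d\nu_n'=\frac{\vartheta_n\,d\xi}{2\pi(A_n^2+\vartheta_n^2B_n^2)}=\frac{d\arg(A_n+i\vartheta_nB_n)}{2\pi\,(B_n'A_n-A_n'B_n)} .
\]
By \eqref{AB}, $B_n'A_n-A_n'B_n\to\kappa(\xi,\xi)/2>0$ locally uniformly. If $\theta=0$, the argument tends to a step function with jumps $\pi$ at the zeros of $A$. If $\theta=\infty$, the jumps are at the zeros of $B$. In all cases $\nu'_n\to\mu_\theta$ vaguely.

For $m<n$ and $|\xi|\le\pi n$ we have $|m^{-1}\sum_{j=1}^m\cos jh\xi|\le\pi/(mh|\xi|)$. Therefore
\[
\nu_n'\{|\xi|>2\pi/(mh)\}\le2\max_{j\le m}\big(F(0)-F(jh)\big),
\]
and the sequence $\nu_n'$ is tight. Its Fourier transforms thus converge locally uniformly to $F^\theta$, which must extend $F$. The same argument applies along subsequences, and taking $\vartheta_n=\theta_n$ proves (2). The formula with the argument also shows that $\theta\mapsto\mu_\theta$ is vaguely continuous on $[0,\infty]$. It is weakly continuous because all the masses equal $F(0)$.

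\emph{Step 3: each $F^\theta$ is canonical.} Let $\mu$ be the spectral measure of any extension. The map $k_x\mapsto e^{i(x-1/2)\xi}$ identifies $H_{\mathbb C}$ with a subspace $\cB$ of $L^2(\mu)$. It sends $v$ to the entire function $z\mapsto[v,\varepsilon_z]$. So $\cB$ is the space of entire functions with reproducing kernel $\kappa(z,\bar w)$, whatever the extension.

Let $\theta$ be $0$ or $\infty$. By \eqref{AB}, for each atom $\xi$ of $\mu_\theta$ the function $\kappa(\cdot,\xi)\in\cB$ vanishes at all the other atoms. Hence $\cB=L^2(\mu_\theta)$. A single window then spans the whole space, and the Markov property is trivial.

Let $0<\theta<\infty$. Put $E=\theta^{-1/2}A-i\theta^{1/2}B$ and $\Theta(z)=E(-z)/E(z)$. By \eqref{AB},
\[
\kappa(z,\bar w)=E(z)\overline{E(w)}\;\frac{1-\Theta(z)\overline{\Theta(w)}}{-i(z-\bar w)} .
\]
It follows that $\Theta$ is inner in the upper half-plane. Moreover, division by $E$, which is unitary from $L^2(\mu_\theta)$ to $L^2(d\xi/2\pi)$, carries $\cB$ onto the model space $H^2\ominus\Theta H^2$.

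Both $H^2$ and $\Theta H^2$ are invariant under multiplication by $e^{is\xi}$ for $s\ge0$. So the span of the spaces $e^{is\xi}\cB$, $s\ge0$, is carried into $H^2$. The span of the spaces $e^{-is\xi}\cB$ is carried into $(\Theta H^2)^\perp$. This is (G1) for one window, and hence for all windows by stationarity. Lemma \ref{lem:cuts} shows that $F^\theta$ is canonical.

\emph{Step 4: there are no others.} Let $\mu$ be the spectral measure of a canonical extension. The compressions of $e^{is\xi}$ to $\cB$, for $s\ge0$, form a contraction semigroup which determines the extension \cite[Section 6.2]{WP}. The semigroup is in turn determined by its cogenerator $C$, the compression of $(\xi-i)/(\xi+i)$.

By Step 3, $\cB$ is a de Branges space. So multiplication by $(z-i)/(z+i)$ maps $\{g\in\cB:g(-i)=0\}$ isometrically onto $\{g\in\cB:g(i)=0\}$. Consequently $C$ is determined by the number $\gamma$, with $|\gamma|\le1$, for which
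\[
C\kappa(\cdot,i)=\gamma\,\kappa(\cdot,-i).
\]
This number is real, because $\mu$ is symmetric and $\kappa(-\xi,\pm i)=\overline{\kappa(\xi,\pm i)}$.

Write $\gamma(\theta)$ for its value when $\mu=\mu_\theta$. Approximating $\kappa(\cdot,\pm i)$ in $\cB$ by exponential sums, we see that $\gamma(\theta)$ is continuous on $[0,\infty]$. For $\theta=0$ and $\theta=\infty$ the operator $C$ is unitary, and the two extensions differ. Hence $\{\gamma(0),\gamma(\infty)\}=\{-1,1\}$, and every possible value of $\gamma$ is attained by some $\mu_\theta$.
\end{proof}

\subsection{Generic Divergence}

For $M>0$, let $\cF_M$ be the set of real continuous positive-definite functions on $[-1,1]$ for which $\|e^x\|_H\le M$. It contains a multiple of $e^{-|t|}$. By \eqref{norm} it is closed in $C[-1,1]$, and so is a complete metric space. By Krein's results, the indeterminate functions are exactly the members of $\bigcup_M\cF_M$.

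\begin{theorem}[Generic Divergence]\label{thm:generic}
For all $F$ in a dense $G_\delta$ subset of $\cF_M$, every canonical extension of $F$ is a limit point of the sequence of Burg's extensions $F_n$.
\end{theorem}

\begin{proof}
Each $\theta_n$ is a continuous function on $\cF_M$. By Baire's theorem and Theorem \ref{thm:burg}, it suffices to prove the following. Given $F\in\cF_M$ and $\theta\in(0,\infty)$, there are functions $G\in\cF_M$ arbitrarily close to $F$ with $\theta_n(G)=\theta$ for arbitrarily large $n$.

Multiplying $F$ by a constant slightly larger than $1$, we may assume that $\|e^x\|_H<M$. Let $c_j=F(jh)$ for $|j|<n$, and choose $c_n=c_{-n}$ so that the long-run variance is $\theta$. Let $G$ be the piecewise linear function with $G(jh)=c_j$. Then $\theta_n(G)=\theta$. Positivity gives
\[
|c_n-c_{n-1}|^2\le2c_0(c_0-c_1),
\]
so $G\to F$ uniformly as $n\to\infty$. It remains to show that $G\in\cF_M$ for large $n$.

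For $x\in[0,1]$ and $u\in[0,1)$, put $j(x,u)=\lfloor nx+u\rfloor\in\{0,\dots,n\}$. Then
\[
G(x-y)=\int_0^1c_{j(x,u)-j(y,u)}\,du,\qquad
\frac{1-e^{-h}}{h}\,e^x=\int_0^1e^{-hu}e^{hj(x,u)}\,du .
\]
The first identity shows that $G$ is positive-definite. By \eqref{norm}, the squared norm is jointly convex in the function and the kernel. The second identity therefore bounds the norm of $e^x$ for $G$ in terms of the norm of $(e^{hj})_{j=0}^n$ for the matrix $[c_{j-k}]$:
\[
\Big(\frac{1-e^{-h}}{h}\Big)^2\|e^x\|^2_{G}\le\sum_{j<n}\phi_j(e^h)^2+\tilde\phi_n(e^h)^2 .
\]
Here $\tilde\phi_n$ is the last orthonormal polynomial for the modified samples.

The sum equals $\|P_ne^x\|_H^2\le\|e^x\|_H^2$. Since $A_n$ and $B_n$ do not depend on the last sample, \eqref{En} gives
\[
\tilde\phi_n(e^h)=h^{1/2}e^{1/2}\big(\theta^{-1/2}A_n(i)-i\theta^{1/2}B_n(i)\big)=O(h^{1/2}).
\]
Hence $\limsup_n\|e^x\|_G\le\|e^x\|_H<M$, as required.
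\end{proof}

\end{document}
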